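\documentclass[pra,a4paper,11pt,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Towards earlier quantum advantage in Monte Carlo use-cases:\\
Optimal division of work between quantum and classical computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo estimation has a quadratic quantum speedup, but running a simulation coherently is far more expensive than running it classically. If the cost ratio is $R$, the better of classical sampling and amplitude estimation reaches error $\eps$ at cost of order $\min\{1/\eps^2,R/\eps\}$. We show that the two kinds of computer together reach it at cost $\Theta(\min\{1/\eps^2,\sqrt R/\eps\})$, which is optimal. In our algorithm the quantum processor measures the sampling error of a classical calculation that has not yet been carried out. More generally, we prove that $q$ quantum and $c$ classical evaluations of a black-box simulation can estimate a probability known to be at most $p$ if and only if $q^2+c+\sqrt p\,qc$ is at least of order $p/\eps^2$. The coherent depth needed for an advantage becomes independent of $R$. This gives a hardware maturity criterion, up to constant factors, for one family of industrial use-cases.
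\end{abstract}
\maketitle

\section*{Summary}
\subsubsection*{Key recommendations for Monte Carlo use-cases}
\begin{itemize}
\item Benchmark the quantum processor together with the classical cluster. Comparing them separately overstates the gap to quantum advantage.
\item Track the number of evaluations that the processor can complete in one coherent run. With enough classical samples, this number sets the gain.
\item Keep the classical and reversible versions of a simulator identical as functions of their random bits.
\end{itemize}
\subsubsection*{Highlights}
\begin{itemize}
\item The optimal trade-off between quantum and classical evaluations, including rare events, Theorem~\ref{thm:main}.
\item The break-even accuracy moves from $\eps\sim1/R$ to $\eps\sim1/\sqrt R$, Corollary~\ref{cor:cost}.
\item Runs with $O(D)$ evaluations give a gain of order $D$ at small $\eps$, where depth-limited amplitude estimation gives $D/R$, Corollary~\ref{cor:depth}.
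\item No real-time link between the two computers is needed, Sec.~\ref{sw}.
\end{itemize}
\subsubsection*{Risks and limits}
\begin{itemize}
\item The results concern black-box simulators, and the proved constants are large. They give scaling laws and do not give a calendar date, Sec.~\ref{ind}.
\end{itemize}

\section{Introduction}
The roadmap of Silveri \emph{et al.}~\cite{Silveri} asks when quantum hardware will be mature enough for industrial use-cases. It leaves the question without a definite answer, and advises measuring the gap between the best classical and the best quantum solver. It also expects most applications to be hybrid. We make this discussion quantitative for Monte Carlo averages, which are central to pricing, risk analysis and reliability engineering. Our question is:
\begin{quote}
\emph{How should a Monte Carlo calculation be shared between a slow quantum processor and a fast classical cluster?}
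\end{quote}
We divide it into three parts:
\begin{itemize}
\item[(a)] \emph{What accuracy do given numbers of quantum and classical evaluations buy?}
\item[(b)] \emph{How fast and reliable must the quantum hardware be to pay off?}
\item[(c)] \emph{What must be added to the software stack?}
\end{itemize}

Amplitude estimation reaches error $\eps$ with $O(1/\eps)$ coherent evaluations~\cite{BHMT,Montanaro,KO}, which is optimal~\cite{NW}. The overhead of error correction makes this quadratic speedup hard to use~\cite{Babbush,Chakrabarti}. Low-depth variants trade depth $D$ against about $1/(D\eps^2)$ evaluations~\cite{GT,EK}. Ambainis, Gily\'en and Kokainis recently proved the tight bound $\Theta(1/\eps+1/(D\eps^2))$ for access through a state-preparation unitary~\cite{AGK}. In those algorithms the quantum processor makes the evaluations. We reach the same total with only $O(D)$ quantum evaluations, and the rest are classical. Classical preprocessing is known to help for smooth integrands~\cite{Heinrich}, but we assume no smoothness.

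The model with separate quantum and classical query budgets was studied by Rosmanis~\cite{Rosmanis} and by Hamoudi, Liu and Sinha~\cite{HLS}. For search among $N$ items they found that $q^2+c=\Omega(N)$ is necessary, so the two resources only add. Agarwal, Rao and Song extended this bound to fractional block sensitivity~\cite{ARS}, which for our problem with $p=1$ gives $q^2+c=\Omega(1/\eps)$. We show that in estimation the two resources multiply. To our knowledge, both the algorithm and the matching lower bound are new.

Section~\ref{hw} fixes the hardware model, and Sec.~\ref{alg} contains the algorithm and the lower bound. Sections~\ref{use} and~\ref{sw} treat costs and software, and Sec.~\ref{ind} gives the industry perspective.

\section{Quantum hardware model}\label{hw}
A simulator is a function $f:\{0,1\}^n\to\{0,1\}$ of its $n$ random bits. We want its mean $\mu=2^{-n}\sum_xf(x)$, and we know that $\mu\le p$. The choice $p=1$ makes no assumption, and small $p$ describes a rare event.

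A \emph{quantum query} is the gate $\ket{x,y}\mapsto\ket{x,y\oplus f(x)}$. A \emph{classical query} is the same gate preceded by a measurement of $x$. A \emph{$(q,c)$-estimator} makes at most $q$ quantum and $c$ classical queries. For every $f$ with $\mu\le p$, it must return $\mu$ within $\eps$ with probability at least $2/3$.

The estimator may have unlimited quantum memory and may interleave the two kinds of query in an order that depends on measurement results. By a theorem of Don, Fehr and Huang~\cite{DFH}, the order can be fixed in advance at the price of doubling both $q$ and $c$.

We give a classical query cost $1$ and a quantum query cost $R\ge1$. The unit can be money, or wall-clock time per evaluation on the whole machine.

\section{Theoretical algorithm analysis}\label{alg}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<p\le1$ and $0<\eps\le p/16$, and put
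\[
\Lambda=q^2+c+\sqrt p\,qc .
\]
\begin{itemize}
\item[(i)] If $\Lambda\ge Cp/\eps^2$, a $(q,c)$-estimator exists for every $n$.
\item[(ii)] If $2^n\ge10p/\eps^2$ and a $(q,c)$-estimator exists, then $\Lambda\ge p/(C\eps^2)$.
\end{itemize}
\end{theorem}

The first two terms of $\Lambda$ are amplitude estimation and classical sampling. The third is the new effect. For $p=1$ and $1\le q\le c$, the optimal error is of order $1/\sqrt{qc}$. At $\eps=p/16$ the condition reduces to $q^2+c=\Omega(1/p)$, in agreement with the search bound.

The idea is simplest for $p=1$. In each of $D$ rounds, the processor draws a random batch of $r$ sample points using two queries. The sampling error of the batch, of size $1/\sqrt r$, is imprinted on a control qubit as a phase of order one. The accumulated phase reveals the sum of the $D$ errors to within about $1/\sqrt r$. The cluster later evaluates the batches and removes this error, leaving an uncertainty of about $1/(D\sqrt r)$ in the mean.

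\subsection{From one sample point to a batch}
Let $r=2^\rho$ with $\rho\ge1$. A \emph{seed} is a pair $(\alpha,\beta)\in\mathbb F_2^n\times\mathbb F_2^{n+\rho-1}$. It defines $r$ points $x_j$, indexed by $j\in\mathbb F_2^\rho$, with coordinates
\begin{equation}\label{eq:points}
(x_j)_a=\alpha_a+\sum_{b=0}^{\rho-1}\beta_{a+b}\,j_b,\qquad 0\le a<n .
\end{equation}
This is a standard pairwise independent family, of the kind used to save randomness in classical sampling~\cite{CG}.

We identify a function $\varphi$ on a finite set $\Omega$ with the vector $|\Omega|^{-1/2}\sum_u\varphi(u)\ket u$, and write $\langle\varphi\rangle$ for its average.

\begin{lemma}\label{lem:lift}
There is an isometry $V$, independent of $f$, from functions of $x$ to functions of the seed such that
\begin{equation}\label{eq:lift}
(V\varphi)(\alpha,\beta)=\langle\varphi\rangle+\frac1{\sqrt r}\sum_j\bigl(\varphi(x_j)-\langle\varphi\rangle\bigr).
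\end{equation}
\end{lemma}
\begin{proof}
Read bit strings as polynomials over $\mathbb F_2$, and let $k*j$ be their product. Define
\begin{equation}\label{eq:W}
W\ket0=\ket0\ket0,\qquad W\ket k=\ket k\,\frac1{\sqrt r}\sum_j\ket{k*j}\quad(k\ne0).
\end{equation}
For $k\ne0$ the map $j\mapsto k*j$ is injective, so $W$ is an isometry. Let $V$ be $W$ preceded and followed by Hadamard gates on all qubits.

Equation~\eqref{eq:points} gives $k\cdot x_j=k\cdot\alpha+(k*j)\cdot\beta$. Hence $V$ maps the function $(-1)^{k\cdot x}$ to $r^{-1/2}\sum_j(-1)^{k\cdot x_j}$ when $k\neq0$, and it maps $1$ to $1$. Linearity gives Eq.~\eqref{eq:lift}.
\end{proof}

Section~\ref{sw} gives a circuit for $V$ whose size is polynomial in $n$ and $\log r$.

\subsection{One quantum run}
Rare events are first amplified. If $p\le1/36$, let $m\ge3$ be the largest odd integer with $m\sqrt p\le1/2$. Otherwise let $m=1$. In both cases
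\begin{equation}\label{eq:m}
1/6<m\sqrt p\le1 .
\end{equation}
For $s=\sin^2\theta$ with $0\le\theta\le\pi/2$, put
\[
A(s)=\frac{\cos m\theta}{\cos\theta},\qquad B(s)=\frac{\sin m\theta}{\sin\theta}.
\]
These are polynomials in $s$. For $0\le s\le p$ they satisfy
\begin{equation}\label{eq:AB}
\frac1{\sqrt2}\le A\le1,\qquad \max\{1,0.9m\}\le B\le m,\qquad
\Bigl|\frac{A'}A\Bigr|,\ \Bigl|\frac{B'}B\Bigr|\le2m^2 .
\end{equation}
For $m=1$ this is clear, since $A=B=1$. For $m\ge3$ we have $m\theta\le\pi/4$, which gives the bounds on $A$ and $B$. Their zeros are $\sin^2(a\pi/2m)\ge a^2/m^2$ for $1\le a<m$, with $a$ odd for $A$ and even for $B$. Since $s\le1/(4m^2)$, each logarithmic derivative has modulus at most $\frac43m^2\cdot\frac{\pi^2}8<2m^2$.

From now on assume $r\ge289m^2$, and set
\[
h=\sqrt r-1\ge16m,\qquad\kappa=hm .
\]
For a seed with batch average $\hat\mu=r^{-1}\sum_jf(x_j)$, define
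\begin{equation}\label{eq:z}
Y(s)=\sqrt r\,\hat\mu-hs,\qquad z(s)=A(s)\bigl(1-Y(s)\bigr)+iB(s)Y(s).
\end{equation}
Minimizing over real $Y$ shows that
\begin{equation}\label{eq:zlow}
|z(s)|^2\ge(A^{-2}+B^{-2})^{-1}\ge1/3\qquad(0\le s\le p).
\end{equation}
So $z(s)$ has a continuous argument $\psi(s)$. Once the batch has been evaluated, $\psi$ is a known function of $s$.

A \emph{run} starts with a control qubit in $(\ket0+\ket1)/\sqrt2$ and performs $D$ copies of the following \emph{round}.
\begin{enumerate}
\item Prepare the uniform superposition over $x$ and apply $(m-1)/2$ Grover iterations. This gives the function $A(\mu)(1-f)+B(\mu)f$~\cite{BHMT}.
\item Multiply the terms with $f(x)=1$ by $-i$ if the control is $0$, and by $+i$ if it is $1$. This takes two queries.
\item Apply $V$, measure the seed and store it.
\end{enumerate}
A round uses at most $2m$ quantum queries.

Lemma~\ref{lem:lift} gives $V1=1$ and $Vf=\mu+\sqrt r(\hat\mu-\mu)=Y(\mu)$. Before the measurement, the seed register therefore holds the function $\overline{z(\mu)}$ if the control is $0$, and $z(\mu)$ if it is $1$. These have equal moduli, so measuring the seed does not dephase the control. The measurement has two effects:
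\begin{itemize}
\item The seed is drawn with density $|z(\mu)|^2$ relative to the uniform distribution, independently of the other rounds.
\item The control acquires the relative phase $2\psi(\mu)$.
\end{itemize}
After $D$ rounds the control is in the state $(\ket0+e^{i\Phi(\mu)}\ket1)/\sqrt2$, where $\Phi(s)=2\sum_{l=1}^D\psi_l(s)$ and $l$ labels the rounds.

To end the run, choose $\omega\in\{0,\pi/2\}$ uniformly and measure the control in the basis $(\ket0\pm e^{i\omega}\ket1)/\sqrt2$. The outcome $\xi=\pm1$ has conditional mean $\cos(\Phi(\mu)-\omega)$.

The cluster now evaluates the $D$ batches with $Dr$ classical queries. For any candidate value $t\in[0,p]$ it can then compute
\[
S(t)=2\xi\sin\bigl(\omega-\Phi(t)\bigr)\in[-2,2].
\]
Averaging over $\omega$ and $\xi$ gives
\begin{equation}\label{eq:S}
\E[S(t)\mid\text{seeds}]=\sin\bigl(\Phi(\mu)-\Phi(t)\bigr),\qquad\E[S(t)^2]=2 .
\end{equation}

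\begin{lemma}\label{lem:signal}
Let $t,\mu\in[0,p]$ and $d=D\kappa|t-\mu|\le1/24$. Then $\operatorname{sgn}(t-\mu)\,\E S(t)\ge0.6\,d$.
\end{lemma}
\begin{proof}
Differentiating Eq.~\eqref{eq:z} gives
\[
z'=h(A-iB)+\frac{A'}A\operatorname{Re}z+i\frac{B'}B\operatorname{Im}z .
\]
By Eq.~\eqref{eq:AB}, the sum of the last two terms has modulus at most $2m^2|z|\le\kappa|z|/8$. Also $\operatorname{Im}[(A-iB)\bar z]=-AB$, and $AB\ge0.6m$. Together with Eq.~\eqref{eq:zlow}, this yields
\begin{equation}\label{eq:der}
\Bigl|\frac{z'}z\Bigr|\le\sqrt6\,\kappa+\frac\kappa8\le3\kappa,\qquad
-\psi'=-\operatorname{Im}\frac{z'}z\ge\frac{0.6\,\kappa}{|z|^2}-\frac\kappa8 .
\end{equation}

Let $s$ lie between $\mu$ and $t$. The first inequality gives $|z(s)|^2\le e^{6d}|z(\mu)|^2\le e^{1/4}|z(\mu)|^2$ for every seed. The seed has density $|z(\mu)|^2$, so $\E|z(s)|^{-2}\ge e^{-1/4}$. The second inequality then gives
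\[
\E[-\psi'(s)]\ge(0.6\,e^{-1/4}-1/8)\,\kappa\ge\kappa/3 .
\]

Put $\Delta=\Phi(\mu)-\Phi(t)$. Integrating over $s$ and summing over the rounds, we get $\operatorname{sgn}(t-\mu)\,\E\Delta\ge2d/3$. Equation~\eqref{eq:der} also gives $|\Delta|\le6d\le1/4$, so $|\sin\Delta-\Delta|\le|\Delta|^3/6\le d/16$. The claim follows from Eq.~\eqref{eq:S} and $2/3-1/16>0.6$.
\end{proof}

\subsection{From runs to an estimate}
We combine runs of geometrically growing length and repeat the short ones more often, as in robust phase estimation~\cite{Higgins,KLY}.

\begin{proposition}\label{prop:alg}
Let $D\ge1$ be an integer, let $r\ge289m^2$ be a power of two, and let $0<\delta\le1/3$. Any mean $\mu\le p$ can be estimated within
\[
\frac1{24\,Dm(\sqrt r-1)}
\]
with probability at least $1-\delta$, using $O(Dm\log\frac1\delta)$ quantum and $O(Dr\log\frac1\delta)$ classical queries. The quantum part consists of independent runs of at most $D$ rounds, all fixed in advance. The guarantee still holds if the output distribution of each run is only within total variation distance $1/2000$ of the ideal one.
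\end{proposition}
\begin{proof}
Put $L=\lfloor\log_{4/3}D\rfloor$, $w_\ell=(3/4)^\ell/(12\kappa)$ and $D_\ell=\lfloor(4/3)^\ell\rfloor$. We construct intervals $I_\ell\subset[0,p]$ of length $w_\ell$ that contain $\mu$.

A classical median-of-means estimate gives $I_0$, with failure probability at most $\delta/2$. It uses $O(p\kappa^2\log\frac1\delta)=O(r\log\frac1\delta)$ queries. The interval can be shifted to lie inside $[0,p]$, because $w_0\le1/(192m^2)<p$ by Eq.~\eqref{eq:m}.

For $\ell=0,\dots,L$, let $t$ be the midpoint of $I_\ell$. Average $S(t)$ over
\[
M_\ell=\bigl\lceil8\cdot240^2\,\bigl(\ln(1/\delta)+L-\ell+2\bigr)\bigr\rceil
\]
new runs of $D_\ell$ rounds. If the average is positive, let $I_{\ell+1}$ be the left three quarters of $I_\ell$. Otherwise take the right three quarters. Only the classical processing depends on $t$.

Suppose $\mu\in I_\ell$. If $|t-\mu|\le w_\ell/4$, both choices retain $\mu$. If not, then $1/96\le D_\ell\kappa|t-\mu|\le1/24$. By Lemma~\ref{lem:signal}, the ideal mean of $S(t)$ has the sign of $t-\mu$ and modulus at least $1/160$. The allowed noise changes it by at most $4/2000$, which leaves at least $1/240$. By Hoeffding's inequality, the wrong choice has probability at most
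\[
\exp\bigl(-M_\ell/(8\cdot240^2)\bigr)\le\delta e^{-(L-\ell)-2}.
\]
These probabilities sum to less than $\delta/2$.

Return the midpoint of $I_{L+1}$. Its error is at most $w_{L+1}/2<1/(24\kappa D)$. The total number of rounds is $\sum_\ell M_\ell D_\ell=O(D\log\frac1\delta)$, and each costs at most $2m$ quantum and $r$ classical queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
There is a constant $C_1$ such that either of $c\ge C_1p/\eps^2$ and $q^2\ge C_1p/\eps^2$ suffices. The first case follows from Chebyshev's inequality. The second follows from amplitude estimation, which with $O(M)$ queries has error at most $2\pi\sqrt{\mu(1-\mu)}/M+\pi^2/M^2$ with probability at least $8/\pi^2$~\cite[Theorem 12]{BHMT}.

Suppose neither case holds, and put $C_2=(C-2C_1)/C_1$. Then
\[
\sqrt p\,qc\ge C_1C_2\,p/\eps^2 .
\]
Dividing by the upper bounds on $c$ and on $q^2$, and using Eq.~\eqref{eq:m}, gives $q\ge C_2m$ and $c\ge C_2mq$.

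Choose a constant $K$ such that Proposition~\ref{prop:alg} with $\delta=1/3$ uses at most $KDm$ quantum and $KDr$ classical queries. Take $D=\lfloor q/(Km)\rfloor$, and let $r$ be the largest power of two with $KDr\le c$. For large $C$ we have $D\ge q/(2Km)$ and
\[
r\ge\frac c{2KD}\ge\frac{C_2m^2}2\ge289m^2 .
\]
Since $\sqrt r-1\ge\sqrt r/2$, the squared error is at most
\[
\frac1{144D^2m^2r}\le\frac{K^2}{36\,mqc}\le\frac{K^2\sqrt p}{6\,qc}\le\frac{K^2\eps^2}{6C_1C_2}.
\]
This is at most $\eps^2$ when $C$ is large.
\end{proof}

\subsection{No division of work does better}
We bound how quickly an acceptance probability can change with the mean. We use a purified oracle with a record of the classical queries, following Refs.~\cite{Zhandry,HLS}. We also use the freedom to choose a purification, which is familiar from quantum metrology~\cite{Escher}. The additional ingredient is an exponential weight that decreases under classical queries and grows only slowly under quantum ones.

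\begin{lemma}\label{lem:fisher}
Let the values $f(x)$ be independent, each equal to $1$ with probability $\sin^2\theta$, where $0\le\theta\le\pi/2$. Let $P(\theta)$ be the acceptance probability of an algorithm that makes $q$ quantum and $c$ classical queries in a fixed order. Then
\[
|P'(\theta)|\le44\Bigl(q+\sqrt{c\,(1+q\sin2\theta)}\Bigr).
\]
\end{lemma}
\begin{proof}
\emph{Purification.} Defer the algorithm's own measurements. Store $f$ in a table with one qubit for each $x$, prepared in $e^{\theta\Gamma}\ket0$, where $\Gamma=|1\rangle\langle0|-|0\rangle\langle1|$. A query is a CNOT from the addressed table qubit to the answer qubit. A classical query also appends its address to a history register that the algorithm cannot access. Tracing out the table and the history reproduces the original experiment.

Call an address \emph{recorded} if it occurs in the history. We work in the frame obtained by applying $e^{-\theta\Gamma}$ to every unrecorded table qubit. This does not affect $P$. In this frame the initial state is independent of $\theta$, and all table qubits start in $\ket0$. Let $\Psi_\tau$ be the state after $\tau$ queries, and let $v_\tau=\partial_\theta\Psi_\tau$. Then $v_0=0$.

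Fix $\theta$, and put $\sigma=\sin2\theta$ and $\lambda=1/(1+q\sigma)$. Let $N$ count the unrecorded table qubits in state $\ket1$, and define
\[
\|u\|_*=\|e^{\lambda N/2}u\|\ge\|u\| .
\]
The algorithm's own gates preserve this norm and do not depend on $\theta$.

\emph{Quantum queries.} Decompose according to the address, the history and the Hadamard basis of the answer qubit. If the address is unrecorded and the answer qubit is $\ket-$, the query acts on the addressed table qubit as
\[
e^{-\theta\Gamma}Ze^{\theta\Gamma}=\cos2\theta\,Z-\sin2\theta\,X .
\]
On all other blocks it is independent of $\theta$ and commutes with $N$.

Conjugation by $e^{\lambda N/2}$ multiplies the off-diagonal entries of this matrix by $e^{\pm\lambda/2}$. In the norm $\|\cdot\|_*$, the query therefore has operator norm at most $1+\sigma(e^{\lambda/2}-1)\le1+\lambda\sigma$. Its $\theta$-derivative has operator norm at most $2e^{\lambda/2}<4$.

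Divide both $\Psi_\tau$ and $v_\tau$ by the constant $1+\lambda\sigma$ after each quantum query, keeping the same notation. The total factor removed is at most $e^{q\lambda\sigma}\le e$. Write $a_\tau=\|\Psi_\tau\|_*$ and $b_\tau=\|v_\tau\|_*$, so that $a_0=1$ and $b_0=0$. At a quantum query,
\begin{equation}\label{eq:qstep}
a_{\tau+1}\le a_\tau,\qquad b_{\tau+1}\le b_\tau+4a_\tau .
\end{equation}

\emph{Classical queries.} Let $\hat n$ be the projector onto the event that the addressed table qubit is unrecorded and equals $1$. Let $\hat\Gamma$ act as $\Gamma$ on the addressed qubit if it is unrecorded, and as zero otherwise.

The queried qubit leaves the rotated frame, so the query is $J=J_0e^{\theta\hat\Gamma}$. Here $J_0$ is the isometry that applies the CNOT and appends the address. We have $NJ_0=J_0(N-\hat n)$, and $N-\hat n$ commutes with $\hat n$ and $\hat\Gamma$. Writing $\tilde u=e^{\lambda(N-\hat n)/2}u$, we obtain
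\begin{equation}\label{eq:loss}
\|Ju\|_*^2=\|\tilde u\|^2=\|u\|_*^2-(e^\lambda-1)\|\hat n\tilde u\|^2\le\|u\|_*^2-\lambda\|\hat n\tilde u\|^2 .
\end{equation}

Put $y_\tau=\|\hat n\tilde\Psi_\tau\|$. Then $a_{\tau+1}^2\le a_\tau^2-\lambda y_\tau^2$. Together with Eq.~\eqref{eq:qstep}, this shows that $a_\tau\le1$ throughout and that $\sum y_\tau^2\le1/\lambda$, where the sum runs over the classical queries. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sumy}
\sum y_\tau\le\sqrt{c/\lambda}.
\end{equation}

The derivative evolves as $v_{\tau+1}=J(v_\tau+\hat\Gamma\Psi_\tau)$. Since $\hat\Gamma=\hat n\hat\Gamma+\hat\Gamma\hat n$ and $\|\hat\Gamma\|\le1$,
\[
|\langle\tilde v_\tau,\hat\Gamma\tilde\Psi_\tau\rangle|\le\|\hat n\tilde v_\tau\|+b_\tau y_\tau .
\]
Equation~\eqref{eq:loss} now gives
\begin{align}
b_{\tau+1}^2=\|\tilde v_\tau+\hat\Gamma\tilde\Psi_\tau\|^2
&\le b_\tau^2-\lambda\|\hat n\tilde v_\tau\|^2+2\|\hat n\tilde v_\tau\|+2b_\tau y_\tau+1\nonumber\\
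&\le b_\tau^2+2/\lambda+2b_\tau y_\tau .\label{eq:cstep}
\end{align}

\emph{Summation.} Let $b=\max_\tau b_\tau$. By Eq.~\eqref{eq:qstep}, a quantum query increases $b_\tau^2$ by at most $8b$. Adding all the increments and using Eqs.~\eqref{eq:sumy} and~\eqref{eq:cstep}, we find
\[
b^2\le8qb+2b\sqrt{c/\lambda}+2c/\lambda .
\]
Hence $b\le8q+4\sqrt{c/\lambda}$. The unscaled final state is a unit vector whose derivative has norm at most $eb$. Therefore $|P'(\theta)|\le2eb$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Draw the values of $f$ independently with mean $\mu_0=p/4$, or with mean $\mu_1=p/4+4\eps\le p/2$. By Chebyshev's inequality and $2^n\ge10p/\eps^2$, the actual mean of $f$ differs from the chosen $\mu_i$ by less than $\eps$ with probability at least $19/20$. In that event it is also at most $p$.

Run the estimator and accept if its output exceeds $p/4+2\eps$. The two acceptance probabilities differ by at least $2\cdot\frac23\cdot\frac{19}{20}-1>\frac14$.

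On $[\mu_0,\mu_1]$ we have $s(1-s)\ge p/8$, so the corresponding angles $\theta$ differ by at most $6\eps/\sqrt p$. Between them, $\sin2\theta\le2\sqrt p$. Fix the order of the queries, which doubles $q$ and $c$. Lemma~\ref{lem:fisher} then gives $|P'|\le176\sqrt\Lambda$. Thus $1/4\le1056\,\eps\sqrt{\Lambda/p}$, as required.
\end{proof}

\section{Practical use-case analysis}\label{use}
\emph{Problem mapping:} The algorithm is not restricted to indicator functions. Suppose a payoff $g(x)\in[0,1]$ is a multiple of $2^{-k}$. Draw an extra integer $u$ uniformly from $\{0,\dots,2^k-1\}$, and let $f(x,u)=1$ exactly when $u<2^kg(x)$. Then $f$ and $g$ have the same mean, and a query to $f$ takes at most two evaluations of $g$.

\emph{Partitioning the work:} Theorem~\ref{thm:main} determines the cheapest allocation.

\begin{corollary}\label{cor:cost}
Let $\eps\le p/16$ and $2^n\ge10p/\eps^2$. The least cost $c+Rq$ of an estimator is
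\[
\Theta\Bigl(\min\Bigl\{\frac p{\eps^2},\ \frac{p^{1/4}\sqrt R}{\eps},\ \frac{R\sqrt p}{\eps}\Bigr\}\Bigr).
\]
For $p=1$ this is $\Theta(\min\{1/\eps^2,\sqrt R/\eps\})$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(ii), one of $c$, $\sqrt p\,qc$ and $q^2$ is $\Omega(p/\eps^2)$. These cases give the three lower bounds, using $c+Rq\ge2\sqrt{Rqc}$ for the middle one.

Sampling and amplitude estimation attain the first and third expressions. For the middle one, take $q=\lceil p^{1/4}/(\eps\sqrt R)\rceil$ and $c=\lceil Cp^{1/4}\sqrt R/\eps\rceil$ in Theorem~\ref{thm:main}(i). When this expression is the smallest, $\eps\sqrt R\le p^{3/4}$, so rounding costs only a constant factor.
\end{proof}

\emph{Selecting the run length:} Early machines will be limited by coherence as well as by speed.

\begin{corollary}\label{cor:depth}
Let $p=1$, and let $D$ be an integer with $1\le D\le1/(\eps\sqrt R)$. Error $\eps$ can be reached at cost $O(1/(D\eps^2))$ with runs of at most $D$ rounds. Only $O(D)$ quantum queries are made in total.
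\end{corollary}
\begin{proof}
In Proposition~\ref{prop:alg}, take $\delta=1/3$ and let $r$ be the least power of two with $r\ge\max\{289,(D\eps)^{-2}\}$. The classical cost is $O(1/(D\eps^2))$. The quantum cost is $O(RD)$, and $RD\le1/(D\eps^2)$.
\end{proof}

\section{Quantum software}\label{sw}
The only new quantum routine is the map $W$ of Eq.~\eqref{eq:W}. It does not depend on the use-case, and it can be built exactly as follows.
\begin{enumerate}
\item Compute a flag for $k\ne0$. Controlled on the flag, apply Hadamard gates to a fresh $\rho$-qubit register $j$.
\item Write $k*j$ into a fresh register, using $n\rho$ Toffoli gates.
\item Erase $j$ by dividing $k*j$ by $k$, and uncompute the flag.
\end{enumerate}

For the division, find the lowest nonzero coefficient of $k$, and shift $k$ and $k*j$ down by its position. This takes $O((n+\rho)\log n)$ gates. The lowest $\rho$ coefficients of the shifted product determine $j$ through a triangular linear system with unit diagonal. Solve it in place with $O(\rho^2)$ gates, add the solution to the register $j$, and undo the solving and shifting. For $k=0$ use shift zero, so that all these registers stay zero.

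Thus $V$ needs $O((n+\log r)(\log r+\log n))$ gates and $O(n+\log r)$ qubits, and makes no queries. For the cost estimates of Sec.~\ref{use}, these gates should be included in $R$.

The middleware is simple. Each run outputs its seeds, the angle $\omega$ and one bit. The cluster expands the seeds by Eq.~\eqref{eq:points} and returns one average for each batch. All batches can be processed in parallel after the quantum job has ended.

\section{Industry and enterprise perspective}\label{ind}
Table~\ref{tab} compares the two ways of using a quantum processor. The break-even problem shrinks from about $R^2$ classical samples to about $R$. For illustration, take $R=10^8$ and ignore constants. The break-even accuracy then moves from $10^{-8}$ to $10^{-4}$.

\begin{table}[h]
\caption{\label{tab}Orders of magnitude for $p=1$. Gains are relative to classical sampling, which costs $1/\eps^2$. The last three rows assume that $\eps$ is small enough. The depth-limited entries for amplitude estimation follow from Ref.~\cite{AGK}.}
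\begin{ruledtabular}
\begin{tabular}{lcc}
 & Amplitude estimation & This work\\ \hline
Cost beyond break-even & $R/\eps$ & $\sqrt R/\eps$\\
Break-even accuracy & $1/R$ & $1/\sqrt R$\\
Quantum queries in total at depth $D$ & $1/(D\eps^2)$ & $D$\\
Gain at depth $D$ & $D/R$ & $D$\\
Depth needed for a gain & $R$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

Depth can be converted into a gate quality. Suppose a run has at most $G$ fault locations per round, including idle steps, and each has diamond-distance error at most $\eta$. The output of a run is then within total variation distance $DG\eta$ of the ideal one. Proposition~\ref{prop:alg} allows $D=\lfloor1/(2000G\eta)\rfloor$. If this is at least $1$ and $\eps\sqrt R\le1$, Corollary~\ref{cor:depth} gives a gain of
\begin{equation}\label{eq:gain}
\Omega\Bigl(\min\Bigl\{\frac1{G\eta},\ \frac1{\eps\sqrt R}\Bigr\}\Bigr).
\end{equation}
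Under the same error budget, depth-limited amplitude estimation needs $G\eta=O(1/R)$ to gain anything. Here it is enough that $G\eta$ lies below an absolute constant.

Three limits should be kept in mind. First, the baseline is black-box sampling, and structured integrands may admit better classical methods. Second, the processor must still hold all $n$ random bits and run the simulator reversibly, so a large simulator will need error correction.

Third, the constants in Proposition~\ref{prop:alg} are large and have not been optimized. The signal itself carries no large constant. For $m=1$ we have $\psi'=-h/|z|^2$, so the slope of $\E S(t)$ at $t=\mu$ is exactly $2Dh$. By Eq.~\eqref{eq:S}, the variance of $S(\mu)$ divided by the squared slope is $1/(2D^2h^2)$. The same $Dr$ samples used classically give variance $\mu(1-\mu)/(Dr)$. At $\mu=1/2$ and large $r$, the ratio of the two is close to $D/2$. This is a local signal-to-noise calculation, and we have not proved a global estimator with that constant.

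\section{Summary}
\emph{What accuracy do given numbers of quantum and classical evaluations buy?} Error $\eps$ is attainable exactly when $q^2+c+\sqrt p\,qc$ reaches the order of $p/\eps^2$. For general bounded payoffs, $q\le c$ quantum evaluations multiply the value of $c$ classical samples by a factor of order $q$, and no black-box method does better.

\emph{How fast and reliable must the quantum hardware be to pay off?} For general bounded payoffs, the cost ratio $R$ must be below a constant multiple of $1/\eps^2$, where amplitude estimation requires $1/\eps$. It is then enough to complete a sufficiently large constant number of evaluations coherently. Further improvements in speed and fidelity increase the gain according to Eq.~\eqref{eq:gain}.

\emph{What must be added to the software stack?} One reusable circuit for polynomial multiplication and division is needed, together with a batch interface that passes measured seeds to the existing classical simulator.

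\end{document}
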